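\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\tilde{\mathfrak{g}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{v}}
\newcommand{\divA}{\mathrm{div}^{\A}}
\newcommand{\bL}{\bar{\Lambda}}
\newcommand{\bPi}{\bar{\Pi}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\fd}[2]{\frac{\delta #1}{\delta #2}}

\title{A short proof of Poisson--Poincar\'e reduction\\ for Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

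\begin{document}
\maketitle

\begin{abstract}
The Poisson--Poincar\'e reduction theorem of Berbel and Castrill\'on L\'opez describes the covariant bracket and the Hamilton equations of a symmetric field theory on the quotient of its polysymplectic bundle. We give a short proof. The reductions of the bracket and of the horizontal differential are two cases of one formula for the Lie bracket of invariant vector fields, so neither coordinates on the group nor the differential of the quotient map are needed. A second identity gives the reduced equations and the reconstruction equation. It also shows that two converse implications in the original statement require a correction in the class of test forms.
\end{abstract}

\textbf{70S05}; 70S10, 58D19, 70G45.

\section{Introduction}

Symmetry allows a Hamiltonian system to be replaced by a smaller one. In Mechanics, if a Lie group $G$ acts freely and properly on a configuration manifold $Q$, the canonical bracket descends to $T^*Q/G$. A principal connection splits the result into a canonical term, a Lie--Poisson term and a curvature term \cite{CMPR,MMR}. The reason for this shape is well understood: fiberwise linear functions on $T^*Q/G$ are invariant vector fields on $Q$, and their Poisson bracket is minus their Lie bracket, that is, minus the bracket of the Atiyah algebroid $TQ/G$ (see \cite{Courant,HPR,LMM}).

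On the Lagrangian side of Field Theory, reduction leads to the covariant Euler--Poincar\'e and Lagrange--Poincar\'e equations \cite{CRS,EGHR}. Lagrangian and Hamiltonian field equations have also been formulated on Lie algebroids \cite{MV,Martinez}. Another Hamiltonian approach reduces the covariant bracket of \cite{Kanatchikov}. Castrill\'on L\'opez and Marsden \cite{CM} carried it out for a principal bundle and its structure group. Berbel and Castrill\'on L\'opez obtained the general theorem in \cite{BC}, and a version for subgroups that needs no auxiliary connection in \cite{BC26}. These proofs differentiate the quotient map in exponential coordinates on $G$, using the Baker--Campbell--Hausdorff formula, and then regroup the resulting terms until the reduced objects can be recognized. In \cite{BC} this is done once for the bracket and again for the horizontal differential.

Our aim is to prove the reduction theorem of \cite[Section 6]{BC} without those calculations. From Mechanics we borrow the idea of testing a bracket on fiberwise linear functions \cite{Courant,HPR,LMM} and the splitting of the Lie bracket of invariant vector fields \cite{CMR}, which we reprove. The relation between currents and Lie brackets is also known \cite{GMM,MS}. What we add is the observation that these suffice for the whole theorem. The covariant bracket $\{F,H\}$ is a derivation in $H$, so it need only be computed when $H$ is a coordinate. For a momentum coordinate it is given by a Lie bracket of vector fields, and the horizontal differential $d^hF$ is given by the same expression. One identity therefore reduces both. No result of \cite{BC} is used.

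Two converse implications in \cite[Theorems 6.3 and 6.4]{BC} are false when read literally, and we give counterexamples. The reduced equations are equivalent to the Hamilton equations tested on \emph{invariant} forms; to recover all the Hamilton equations one must add a reconstruction equation. Moreover, the horizontal equation must also be tested on forms that do not depend on the momenta. We prove the equivalences with these corrections, together with all the remaining implications in their original form.

The material is arranged as follows:
\begin{itemize}
\item Section \ref{sec:prelim} recalls principal connections and the covariant bracket.
\item Sections \ref{sec:bundle}, \ref{sec:conn} and \ref{sec:bracket} define the reduced bundle, its connection and its bracket.
\item Section \ref{sec:reduction} proves the reduction and reconstruction theorems.
\item Section \ref{sec:example} shows, with two scalar fields, that both corrections are needed.
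\end{itemize}
Repeated indices are summed. The base $M$ has dimension $n$ and a volume form $\vol$, and need not be compact. Its charts are chosen so that $\vol=dx^1\wedge\dots\wedge dx^n$, and we write $\partial_i=\partial/\partial x^i$ and $\vol_i=i_{\partial_i}\vol$. The word \emph{vertical} refers to the projection onto $M$. Obvious pullbacks are omitted. Numbered references to \cite{BC} follow its arXiv text.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Fiber Bundles}
Let $P\to M$ be a fiber bundle on which a Lie group $G$ acts on the left, freely, properly and preserving each fiber. Fix a principal connection $\A$ on $\pi:P\to\Sigma=P/G$, and denote by $Y^{\A}$ the horizontal lift of a vector field $Y$ on $\Sigma$. A section of the adjoint bundle $\g\to\Sigma$ is a map $\xi:P\to\mathfrak g$ with $\xi(gy)=\Ad_g\xi(y)$. It defines the invariant vector field
\[
\xi^P(y)=\left.\frac{d}{dt}\right|_{t=0}\exp(t\xi(y))\cdot y .
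\]
Every invariant vector field on $P$ can be written uniquely as $Y^{\A}+\xi^P$, and it is vertical if and only if $Y$ is. The covariant derivative on $\g$ and the curvature, a $\g$-valued $2$-form on $\Sigma$, are
\[
\nabla_Z\xi=Z^{\A}(\xi),\qquad \B(Z,Y)=\A([Z^{\A},Y^{\A}]).
\]
This sign of $\B$ is the one used in the calculations of \cite[Section 6]{BC}. With the opposite convention $d\A(Z^{\A},Y^{\A})$, stated in \cite[Section 2]{BC}, every curvature term below changes sign.

\begin{lemma}\label{lem:lie}
For vector fields $Y,Z$ on $\Sigma$ and sections $\xi,\eta$ of $\g$,
\[
[Z^{\A}+\eta^P,\,Y^{\A}+\xi^P]=[Z,Y]^{\A}+\big(\nabla_Z\xi-\nabla_Y\eta-[\xi,\eta]-\B(Y,Z)\big)^P .
\]
\end{lemma}
\begin{proof}
An invariant vector field $W$ commutes with the infinitesimal generators of the action. Expanding $\xi$ in a basis of $\mathfrak g$ therefore gives $[W,\xi^P]=(W(\xi))^P$. Here $Z^{\A}(\xi)=\nabla_Z\xi$ by definition, and $\eta^P(\xi)=[\eta,\xi]$ by equivariance of $\xi$. This accounts for three of the four brackets. The fourth, $[Z^{\A},Y^{\A}]$, projects to $[Z,Y]$ and so equals $[Z,Y]^{\A}+\B(Z,Y)^P$.
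\end{proof}

\subsection*{Polysymplectic Formalism}
A point of the \emph{polysymplectic bundle} $\Pi_P=TM\otimes V^*P\otimes\bigwedge^nT^*M$ has the form $\partial_i\otimes p^i\otimes\vol$ with $p^i\in V^*P$. In a fiber chart $(x^i,y^A)$ we write $p^i=p^i_A\,dy^A$. A \emph{Hamiltonian system} is given by a function $H$ on $\Pi_P$ and an Ehresmann connection on $P\to M$, which lifts $\partial_i$ to $\Lambda_i=\partial_i+\Lambda_i^A\,\partial/\partial y^A$. Its \emph{solutions} are the sections $p$ of $\Pi_P\to M$ that satisfy the Hamilton--Cartan equations
\begin{equation}\label{eq:HC}
\partial_iy^A-\Lambda^A_i-\pd{H}{p^i_A}=0,\qquad
\partial_ip^i_A+p^i_B\pd{\Lambda^B_i}{y^A}+\pd{H}{y^A}=0 .
\end{equation}

The observables are the \emph{Poisson $(n-1)$-forms}
\begin{equation}\label{eq:F}
F=\theta_X+\omega=F^i\vol_i,\qquad F^i=\langle p^i,X\rangle+\omega^i,
\end{equation}
where $X$ is a vertical vector field on $P$ and $\omega=\omega^i\vol_i$ is a horizontal form on $P$. Let $\Omega=dy^A\wedge dp^i_A\wedge\vol_i-d\tilde p\wedge\vol$ be the multisymplectic form of the dual jet bundle. For $n\geq2$, the forms \eqref{eq:F} are exactly the horizontal $(n-1)$-forms such that $dF=i_{\chi_F}\Omega$ for a vertical field $\chi_F$ \cite[Proposition 4.3]{CM}. (The closed horizontal summand allowed there is independent of the momenta, so we include it in $\omega$.) For $n=1$ we take \eqref{eq:F} as the definition.

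The components of $\chi_F$ along $y^A$ and $p^i_A$ are $X^A$ and $-\partial F^i/\partial y^A$. Hence the \emph{covariant bracket} $\{F,H\}=(-1)^{n-1}i_{\chi_H}i_{\chi_F}\Omega=-i_{\chi_F}dH$ is
\begin{equation}\label{eq:bracket}
\{F,H\}=\pd{F^i}{y^A}\pd{H}{p^i_A}-X^A\pd{H}{y^A}.
\end{equation}
In particular, for a function $k$ and a vertical vector field $W$ on $P$,
\begin{equation}\label{eq:linear}
\{F,k\}=-X(k),\qquad \{F,\langle p^j,W\rangle\}=\langle p^j,[W,X]\rangle+W(\omega^j).
\end{equation}

Given a Levi-Civita connection $\Gamma$ on $M$, the connection $\Lambda$ extends to $\Pi_P\to M$ by lifting $\partial_i$ to
\begin{equation}\label{eq:lift}
\Lambda_i+\Big(-p^j_B\pd{\Lambda^B_i}{y^A}+\Gamma^j_{ik}p^k_A-\Gamma^k_{ik}p^j_A\Big)\pd{}{p^j_A}.
\end{equation}
The \emph{horizontal differential} $d^hF$ is obtained by applying this lift to $F^i$, summing over $i$ and multiplying by $\vol$. The Christoffel symbols contribute $(\Gamma^i_{ik}-\Gamma^i_{ki})\langle p^k,X\rangle=0$, so
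\begin{equation}\label{eq:dhF}
d^hF=\big(\langle p^i,[\Lambda_i,X]\rangle+\Lambda_i(\omega^i)\big)\vol .
\end{equation}
Note that this has the same shape as the second formula in \eqref{eq:linear}. The equation to be reduced is
\begin{equation}\label{eq:ham}
\{F,H\}\vol\circ p=d(p^*F)-d^hF\circ p .
\end{equation}
It holds for all Poisson $(n-1)$-forms if and only if $p$ is a solution \cite[Proposition 5.2]{CM}. We recover this fact in Theorem \ref{th:rec}.

\section{The Reduced Polysymplectic Bundle}\label{sec:bundle}

Consider the vector bundle over $\Sigma$
\[
\bPi=\Pi_\Sigma\oplus\big(TM\otimes\g^*\otimes\textstyle\bigwedge^nT^*M\big),
\]
whose points $\sigma\oplus\mu$ have components $\sigma^i\in V^*\Sigma$ and $\mu^i\in\g^*$. Transposing the isomorphisms $V_{\pi(y)}\Sigma\oplus\g_{\pi(y)}\to V_yP$ defines a map $\kappa:\Pi_P\to\bPi$, $p\mapsto\sigma\oplus\mu$, by
\begin{equation}\label{eq:kappa}
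\langle\sigma^i,Y\rangle+\langle\mu^i,\xi\rangle=\langle p^i,Y^{\A}+\xi^P\rangle,\qquad Y\in V\Sigma,\ \xi\in\g .
\end{equation}
This map is invariant, covers $\pi$ and is a linear isomorphism on each fiber. It therefore identifies $\Pi_P/G$ with $\bPi$.

An \emph{affine Poisson $(n-1)$-form} on $\bPi$ is a form
\[
f=\theta_Y+\theta_\xi+\omega=f^i\vol_i,\qquad f^i=\langle\sigma^i,Y\rangle+\langle\mu^i,\xi\rangle+\omega^i,
\]
where $Y\in\Gamma(V\Sigma)$, $\xi\in\Gamma(\g)$ and $\omega$ is a horizontal $(n-1)$-form on $\Sigma$.

\begin{proposition}\label{prop:forms}
We have $\kappa^*f=\theta_X+\omega$ with $X=Y^{\A}+\xi^P$, and every invariant Poisson $(n-1)$-form on $\Pi_P$ arises in this way from a unique $f$.
\end{proposition}
\begin{proof}
The formula is \eqref{eq:kappa}. Since $G$ acts linearly on the fibers of $\Pi_P\to P$, the form \eqref{eq:F} is invariant if and only if both $X$ and $\omega$ are.
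\end{proof}

\section{Connections}\label{sec:conn}

As in \cite[Definition 4.1]{BC}, we assume that $\Lambda$ is \emph{compatible} with $\A$. This means that $\Lambda_i=(\bL_i)^{\A}$ for a connection $\bL$ on $\Sigma\to M$. In a fiber chart $(x^i,s^a)$ of $\Sigma$ we write $\partial_a=\partial/\partial s^a$ and $\bL_i=\partial_i+\bL^a_i\partial_a$. Together with a local frame $e_\alpha$ of $\g$, the chart gives the coordinates $\sigma^i_a=\langle\sigma^i,\partial_a\rangle$ and $\mu^i_\alpha=\langle\mu^i,e_\alpha\rangle$ on the fibers of $\bPi$.

For $Z\in T\Sigma$, define in these coordinates
\[
D_Z=Z+\langle\mu^j,\nabla_Ze_\alpha\rangle\pd{}{\mu^j_\alpha}.
\]
This is the derivative along $Z$ with the $\sigma^j_a$ held fixed and the $\mu^j$ parallel. It is linear in $Z$, and
\begin{equation}\label{eq:Df}
D_Zf^i=\sigma^i_aZ(Y^a)+\langle\mu^i,\nabla_Z\xi\rangle+Z(\omega^i).
\end{equation}
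The connection on $\bPi\to M$ used in \cite[Section 4]{BC} lifts $\partial_i$ to
\[
D_{\bL_i}-\sigma^j_b\,\partial_a\bL^b_i\,\pd{}{\sigma^j_a},
\]
plus Christoffel terms for $\sigma$ and $\mu$ of the same form as in \eqref{eq:lift}. These again cancel in the horizontal differential, so
\begin{equation}\label{eq:dhf}
\begin{split}
d^hf&=\big(D_{\bL_i}f^i-\sigma^i_bY(\bL^b_i)\big)\vol\\
&=\big(\langle\sigma^i,[\bL_i,Y]\rangle+\langle\mu^i,\nabla_{\bL_i}\xi\rangle+\bL_i(\omega^i)\big)\vol .
\end{split}
\end{equation}

\section[Poisson Bracket on the Quotient]{Poisson Bracket on $\Pi_P/G$}\label{sec:bracket}

A function $h$ on $\bPi$ has the fiber derivatives
\[
\fd{h}{\sigma^i}=\pd{h}{\sigma^i_a}\,\partial_a\in V\Sigma,\qquad
\fd{h}{\mu^i}=\pd{h}{\mu^i_\alpha}\,e_\alpha\in\g .
\]
The horizontal bracket of \cite[Section 5.1]{BC} is defined from the multisymplectic form associated with $\Sigma$ just as \eqref{eq:bracket} is from $\Omega$, except that $D_{\partial_a}$ takes the place of $\partial_a$. Thus
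\begin{equation}\label{eq:sigmabracket}
\{f,h\}_\Sigma=D_{\delta h/\delta\sigma^i}f^i-D_Yh .
\end{equation}
This is the expression used throughout \cite[Section 6]{BC}; the display closing \cite[Section 5.1]{BC} has its overall sign reversed.

\begin{definition}
The \emph{reduced bracket} of an affine Poisson $(n-1)$-form $f$ and a function $h$ on $\bPi$ is
\begin{equation}\label{eq:redbracket}
\{f,h\}=\{f,h\}_\Sigma-\Big\langle\mu^i,\Big[\xi,\fd{h}{\mu^i}\Big]\Big\rangle-\Big\langle\mu^i,\B\Big(Y,\fd{h}{\sigma^i}\Big)\Big\rangle .
\end{equation}
\end{definition}
The next theorem shows, in particular, that this does not depend on the chart or the frame.

\section{Poisson--Poincar\'e Reduction}\label{sec:reduction}

From now on $H$ is $G$-invariant, so that $H=\kappa^*h$ for a unique function $h$ on $\bPi$.

\begin{theorem}\label{th:poisson}
Let $F=\kappa^*f$ be an invariant Poisson $(n-1)$-form. Then
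\begin{align}
\{F,H\}&=\kappa^*\{f,h\},\label{eq:poissonmap}\\
d^hF&=\kappa^*\big(d^hf-\langle\mu^i,\B(Y,\bL_i)\rangle\vol\big).\label{eq:dhred}
\end{align}
\end{theorem}
\begin{proof}
Let $X=Y^{\A}+\xi^P$ and $W=Z^{\A}+\eta^P$, where $Z$ is either vertical or one of the $\bL_i$. In both cases $[Z,Y]$ is vertical. Pairing Lemma \ref{lem:lie} with $p^j$ and using \eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:key}
\begin{split}
\langle p^j,[W,X]\rangle+W(\omega^j)
={}&\langle\sigma^j,[Z,Y]\rangle+\langle\mu^j,\nabla_Z\xi-\nabla_Y\eta\rangle+Z(\omega^j)\\
&-\langle\mu^j,[\xi,\eta]\rangle-\langle\mu^j,\B(Y,Z)\rangle .
\end{split}
\end{equation}
Take $Z=\bL_j$ and $\eta=0$, and sum over $j$. By \eqref{eq:dhF} and \eqref{eq:dhf}, the result is \eqref{eq:dhred}.

Both sides of \eqref{eq:poissonmap} obey the chain rule in $h$, so it is enough to check it when $h$ is a coordinate of $\bPi$. If $h$ is a function on $\Sigma$, both sides equal $-Y(h)$. The remaining coordinates have the form $h=\langle\sigma^j,Z\rangle+\langle\mu^j,\eta\rangle$ with $j$ fixed and $Z$ vertical. Then $H=\langle p^j,W\rangle$, and by \eqref{eq:linear} the left side of \eqref{eq:key} is $\{F,H\}$. On the other hand, $\delta h/\delta\sigma^i=\delta^j_iZ$ and $\delta h/\delta\mu^i=\delta^j_i\eta$. By \eqref{eq:Df}, the first line on the right of \eqref{eq:key} is $D_Zf^j-D_Yh=\{f,h\}_\Sigma$, and the second line consists of the other two terms of \eqref{eq:redbracket}.
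\end{proof}

Let $\sigma\oplus\mu$ be a section of $\bPi\to M$ lying over a section $s$ of $\Sigma\to M$, and put $\partial_is=Ts(\partial_i)$. The sections $\divA\mu$ and $\ad^*_{\delta h/\delta\mu}\mu$ of $s^*\g^*$ are defined by
\begin{align*}
\partial_i\langle\mu^i,\xi\circ s\rangle&=\langle\divA\mu,\xi\rangle+\langle\mu^i,\nabla_{\partial_is}\xi\rangle,\\
\langle\ad^*_{\delta h/\delta\mu}\mu,\xi\rangle&=\langle\mu^i,[\delta h/\delta\mu^i,\xi]\rangle .
\end{align*}
In the equations below, all terms are evaluated along $\sigma\oplus\mu$.

\begin{theorem}\label{th:main}
Let $p$ be a section of $\Pi_P\to M$ and let $\sigma\oplus\mu=\kappa\circ p$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:ham} holds for every invariant Poisson $(n-1)$-form $F$.
\item For every affine Poisson $(n-1)$-form $f$,
\begin{equation}\label{eq:red}
\{f,h\}\vol=d\big(f\circ(\sigma\oplus\mu)\big)-d^hf+\langle\mu^i,\B(Y,\bL_i)\rangle\vol .
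\end{equation}
\item The vertical equation
\begin{equation}\label{eq:ver}
\divA\mu=\ad^*_{\delta h/\delta\mu}\mu
\end{equation}
holds, and every $f=\theta_Y+\omega$ satisfies the horizontal equation
\begin{equation}\label{eq:hor}
\{f,h\}_\Sigma\vol=d\big(f\circ(\sigma\oplus\mu)\big)-d^hf+\Big\langle\mu^i,\B\Big(Y,\bL_i+\fd{h}{\sigma^i}\Big)\Big\rangle\vol .
\end{equation}
\item Equation \eqref{eq:ver} holds and, in every chart, the following expressions vanish:
\begin{align*}
u_i&=\partial_is-\bL_i-\fd{h}{\sigma^i}\ \in V\Sigma,\\
R_a&=\partial_i\sigma^i_a+\sigma^i_b\,\partial_a\bL^b_i+D_{\partial_a}h+\Big\langle\mu^i,\B\Big(\partial_a,\bL_i+\fd{h}{\sigma^i}\Big)\Big\rangle .
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
For $F=\kappa^*f$ we have $p^*F=f\circ(\sigma\oplus\mu)$, so Theorem \ref{th:poisson} turns \eqref{eq:ham} into \eqref{eq:red}. By Proposition \ref{prop:forms}, (i) and (ii) are equivalent.

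Let $E(f)\vol$ be the right side of \eqref{eq:red} minus its left side. The Leibniz rule and \eqref{eq:Df} give
\[
d\big(f\circ(\sigma\oplus\mu)\big)=\big(D_{\partial_is}f^i+Y^a\partial_i\sigma^i_a+\langle\divA\mu,\xi\rangle\big)\vol .
\]
Substituting this, the first line of \eqref{eq:dhf}, and \eqref{eq:sigmabracket}--\eqref{eq:redbracket}, we find
\begin{equation}\label{eq:E}
E(f)=D_{u_i}f^i+Y^aR_a+\big\langle\divA\mu-\ad^*_{\delta h/\delta\mu}\mu,\ \xi\big\rangle .
\end{equation}
The horizontal equation says that $E(f)=0$ whenever $\xi=0$. Choosing $f=s^a\vol_j$ near a given point, and extending it by a cutoff, yields $u^a_j=0$. Then $R_a=0$ because $Y$ is arbitrary. Conversely, $u_i=0$ and $R_a=0$ imply the horizontal equation, so (iii) and (iv) are equivalent. Finally, the horizontal equation is part of both (ii) and (iii). When it holds, only the last term of \eqref{eq:E} remains, and this vanishes for all $\xi$ exactly when \eqref{eq:ver} holds.
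\end{proof}

The same identity determines the information lost in the quotient. The next statement is in the spirit of the reconstruction results of \cite{BC26,EGHR}. In it, $\mathfrak g$ is identified with the fiber $\g_{s(x)}$ by means of the point $y(x)$.

\begin{theorem}\label{th:rec}
Let $p$ be a section of $\Pi_P\to M$ lying over a section $y$ of $P\to M$. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item Equation \eqref{eq:ham} holds for every Poisson $(n-1)$-form.
\item The section $p$ satisfies the Hamilton--Cartan equations \eqref{eq:HC}.
\item The conditions of Theorem \ref{th:main} hold, together with
\begin{equation}\label{eq:rec}
\A(\partial_iy)=\fd{h}{\mu^i}.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Denote by $U_i^A$ and $S_A$ the left sides of \eqref{eq:HC}. For the trivial group, \eqref{eq:E} reads
\[
d(p^*F)-d^hF\circ p-\{F,H\}\vol\circ p=\Big(U^A_i\pd{F^i}{y^A}+X^AS_A\Big)\vol .
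\]
As in the previous proof, (a) and (b) are therefore equivalent. When $U=0$, invariant forms already force $S=0$, because every vector of $VP$ is a value of an invariant vertical field. So (b) is equivalent to (i) together with $U=0$. Since $\kappa$ is linear on fibers, \eqref{eq:kappa} shows that the fiber derivative of $H$ with respect to $p^i$ is $(\delta h/\delta\sigma^i)^{\A}+(\delta h/\delta\mu^i)^P$. Hence the vector $U_i=U_i^A\,\partial/\partial y^A$ satisfies
\[
T\pi(U_i)=u_i,\qquad \A(U_i)=\A(\partial_iy)-\fd{h}{\mu^i}.
\]
Under (i) we have $u_i=0$, so $U=0$ is then equivalent to \eqref{eq:rec}.
\end{proof}

\begin{remark}\label{rem:compare}
Theorem \ref{th:poisson} is \cite[Theorem 6.1 and Lemma 6.2]{BC}. Theorem \ref{th:main} is \cite[Theorems 6.3 and 6.4]{BC}, with two changes in the test forms.

First, \cite[Theorem 6.3]{BC} states condition (i) for all Poisson forms, although its proof treats only invariant ones. By Theorem \ref{th:rec}, that stronger condition implies (ii), and a section satisfying (ii) fulfills it exactly when \eqref{eq:rec} holds.

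Second, \cite[Theorem 6.4]{BC} imposes \eqref{eq:hor} only for $f=\theta_Y$. This follows from (ii). By \eqref{eq:Df} and \eqref{eq:E}, it amounts to $R_a=0$ and $\sigma^i_bu^a_i=0$. It therefore gives $u=0$ wherever $\sigma^1,\dots,\sigma^n$ are linearly independent, but not in general. The equation $u=0$ does appear among the local equations of \cite[Remark 6.6]{BC}.
\end{remark}

\begin{remark}
Compatibility is no restriction on an invariant connection $\Lambda$. Write $\Lambda_i=(\bL_i)^{\A}+\lambda_i^P$. By \eqref{eq:linear} and \eqref{eq:dhF}, the sum $\{F,H\}\vol+d^hF$ does not change if $\Lambda_i$ is replaced by $(\bL_i)^{\A}$ and $H$ by $H+\langle p^i,\lambda_i^P\rangle$. Hence Theorems \ref{th:main} and \ref{th:rec} apply with $h+\langle\mu^i,\lambda_i\rangle$ in place of $h$.
\end{remark}

\section{Example: Two Scalar Fields}\label{sec:example}

Let $M$ be the $2$-torus with angles $(x^1,x^2)=(t,\varphi)$, and let $P=M\times\R^2$ with fiber coordinates $(s,z)$. The group $G=\R$ acts by translations in $z$. Take $\A=dz$, the trivial connection $\Lambda$, and
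\[
h=\tfrac12\sum_{i=1}^2\big((\sigma^i)^2+(\mu^i)^2\big).
\]
The reduced equations are
\[
\partial_is=\sigma^i,\qquad \partial_i\sigma^i=0,\qquad \partial_i\mu^i=0,
\]
and the reconstruction equation \eqref{eq:rec} is $\partial_iz=\mu^i$.

The section $s=0$, $\sigma=0$, $\mu=(\sin\varphi,0)$ solves the reduced equations. However, no function $z$ satisfies $\partial_tz=\sin\varphi$ and $\partial_\varphi z=0$, even locally. Thus every lift $p$ of this section satisfies (ii), while none satisfies \eqref{eq:ham} for all Poisson forms.

The section $s=\sin t$, $\sigma=0$, $\mu=(1,0)$ satisfies the vertical equation. By \eqref{eq:E}, it also satisfies \eqref{eq:hor} for every $f=\theta_Y$. Yet $E(s\,\vol_1)=\cos t$, so (ii) fails. Neither of the two changes in Remark \ref{rem:compare} can therefore be omitted.

\end{document}
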